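# First Order Flattening of the Square-Diagonal Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study phantom folding of the square-diagonal lattice in zero field, with bending rigidities $K_1$ and $K_2$ on the short and long edges. The flat phase is shown to fill a convex region which meets neither axis. Its boundary has two infinite branches, $K_2\asymp e^{-16K_1}$ and $K_1\asymp e^{-8K_2}$. We prove that the transition is first order along this whole boundary, with the possible exception of one bounded arc.

## 1. Introduction

A membrane with rigid bonds changes its shape by folding along them. If it may cross itself, and only planar final states are kept, one obtains a vertex model with hard constraints. The triangular lattice was considered in [1]. Transfer matrix calculations [2] then indicated that a bending rigidity flattens it through a first order transition (see [3] for a review).

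The square-diagonal lattice [4] carries two rigidities, $K_1$ for short edges and $K_2$ for long ones. From numerical data on strips, Di Francesco [5] conjectured a phase diagram with a continuous transition curve and a first order one. The latter bounds the flat phase and crosses the axes at $K_1\simeq .27$ and $K_2\simeq .54$. Cirillo, Gonnella and Pelizzola [6] classified the ground states, which confines the flat phase to $K_1,K_2\ge0$. Within the cluster variation approximation they found several more phases, and again a first order flattening. We know of no proof of such a zero-field discontinuity in a folding model with positive entropy.

Here we obtain two rigorous results. First, we locate both ends of the boundary of the flat phase up to constant factors (Theorem 1). In particular, the two flattening transitions reported on the axes in [5] do not occur. Second, we prove that the transition is first order on the entire boundary outside a bounded arc (Theorem 3). This follows from a gap: an ergodic equilibrium state is either perfectly flat or has a density of folds bounded away from zero (Theorem 2).

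Positive rigidity destroys reflection positivity across lattice lines, so the usual chessboard estimates [7] do not apply. We derive a substitute which loses a factor for each cut. We then show that the successive layers of folds around a large flat region cost more than the cuts needed to isolate them. Nothing is assumed about the folded phase.

Sect. 2 defines the model, and Sect. 3 locates the flat phase. The chessboard inequality is derived in Sect. 4, and two geometric estimates in Sects. 5 and 6. They are combined in Sect. 7, and Sect. 8 draws the consequences for the phase diagram.

## 2. Fold Patterns

The lattice is the square lattice (long edges) with both diagonals drawn in each face (four short edges). A folding is a continuous map into the plane which is isometric on each triangle. Up to a rigid motion, it is determined by its *pattern*, the set of folded edges.

On a rectangle or in the plane, patterns are characterized by the angle rule (see [8]). At each interior site, either no edge is folded, or an even number of folds divide the neighborhood into sectors, and alternate sectors have total angle $\pi$.

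An edge has weight $e^{K_i}$ if unfolded and $e^{-K_i}$ if folded. Relative to the flat state, a pattern with $n_1$ short and $n_2$ long folded edges has weight $e^{-E}$, where $E=2K_1n_1+2K_2n_2$. If $f$ is the logarithm of the partition function per triangle, we set
$$g=f-K_1-K_2/2\ \ge 0,\qquad \mathcal F=\{(K_1,K_2):g=0\}.$$
The set $\mathcal F$ is the flat phase.

Each type of edge forms a square grid, and the lattice is symmetric in every grid line. We choose one grid and identify it with $\mathbb Z^2$. By the angle rule, the other folds consist of whole diagonals of grid faces. We call these folds *oblique*. A folded grid edge costs $t$ and a folded diagonal costs $T$:

| grid | $t$ | $T$ | $\varphi$ |
|---|---|---|---|
| long edges | $2K_2$ | $4K_1$ | $4g$ |
| short edges | $2K_1$ | $2K_2$ | $2g$ |

Here $\varphi=\lim N^{-2}\log Z_N$, and $Z_N=\sum e^{-E}$ runs over the patterns inside an $N\times N$ square with free boundary. We treat both choices together. The energy $E(Y)$ of a set $Y$ counts each fold in proportion to its length in $Y$.

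An *equilibrium state* is a probability measure on patterns, invariant under lattice translations, whose entropy minus energy per unit area takes the maximal value $\varphi$. Such states exist. Their ergodic components are equilibrium states, and so are their limits as the couplings converge [9].

A *node* is a site with at least four folded edges. Elsewhere folds run straight. A *crease* is a maximal straight fold with no node in its interior, and a *facet* is a component of the complement of the folds. All sectors at a node are smaller than $\pi$. Hence facets are convex and their sides are creases.

**Lemma 1.** *If a segment parallel to a lattice edge lies in the closure of a facet, then the open square having this segment as a diagonal contains no node.*

*Proof.* Turn the segment horizontal, and let $\Delta$ be the upper half of the square. The closed facet is an intersection of half-planes whose normals are at multiples of $45^\circ$. Each contains the base of $\Delta$, and therefore all of $\Delta$, unless its outer normal points straight up. So either the facet covers $\Delta$, or it covers $\Delta$ up to a horizontal crease which crosses $\Delta$ completely. In the second case repeat with the facet above that crease. The lower half is treated alike. ∎

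Distances are measured in the sup norm, and $r(x)$ is the distance from $x$ to the nearest node. For a square $Q$, the concentric closed square $a$ times larger is denoted by $aQ$. The letter $C$ stands for absolute constants, and $C_t$ for constants depending on $t$ and non-increasing in $t$.

## 3. The Flat Phase

**Theorem 1.** *The set $\mathcal F$ is closed and convex, and lies in the open quadrant $K_1,K_2>0$. Each ray from the origin in this quadrant meets its boundary $\Gamma$ exactly once. On $\Gamma$,*
$$\tfrac1{16}\log(1+e^{-16K_1})\le K_2\le Ce^{-16K_1}\quad\text{for large }K_1,$$
$$\tfrac1{16}\log(1+e^{-8K_2})\le K_1\le Ce^{-8K_2}\quad\text{for large }K_2.$$

*Proof.* For the lower bounds, fold every grid edge. For $v\in2\mathbb Z^2$ consider the diamond with corners $v\pm e_1$, $v\pm e_2$. (For the grid of short edges, put the origin at a 4-valent site.) Any family of these diamonds may be folded as well. Indeed, the sectors at a corner are then $90^\circ,90^\circ$ followed by four of $45^\circ$, or else eight of $45^\circ$. Thus, for all real couplings,
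$$\varphi\ \ge\ -2t+\tfrac14\log(1+e^{-4T}).\tag{3.1}$$

For the upper bounds, define a *contour* as a maximal set of folded diagonals connected through their endpoints. The angle rule has three consequences at an interior grid site.

- If no diagonal is folded, the grid folds run straight through.
- There cannot be exactly one folded diagonal, since alternate sectors would then sum to an odd multiple of $45^\circ$.
- If some diagonal is folded and no folded diagonal points upward, the upward grid edge is folded. Otherwise one sector would contain the upper half-plane.

By the second fact, a contour avoiding the boundary contains a cycle, hence at least four diagonals. Decorate each contour with the states of all grid edges at its sites. For large $T$, the decorated interior contours through a given site have total oblique weight at most
$$\omega=\sum_{n\ge4}C^ne^{-Tn}\le Ce^{-4T}.$$

To bound $Z_N$, first specify the grid edges and decorated contours touching the boundary. These have total weight at most $e^{CN}$. Then scan the interior sites row by row from the top left. At each site the upper and left edges are already known, and the only possible choice is to start a new contour.

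By the third fact, a new contour requires a folded upper edge. Assigning the weight of that edge to the site, we get a factor at most $\max(1,e^{-t}(1+\omega))$ per site. Hence $\varphi=0$ when $T$ is large and $t\ge\omega$.

The remaining assertions follow because $g$ is continuous, convex, non-negative and non-increasing in each coupling. ∎

## 4. A Chessboard Inequality for Positive Rigidity

From now on $T\ge t>0$. We adapt the recursive use of chessboard seminorms by Hadas and Peled [10].

Normalize foldings, modulo translations, so that grid edges are mapped to $\pm e_1,\pm e_2$. There are 8 such foldings per pattern. Orient each grid edge from its even to its odd end. This orientation is preserved by reflections in grid lines.

On each of its sides, a folded face has a state $(v,\tau)$. Here $v$ is the image of the edge, and $\tau=\pm$ records on which side of $v$ the image of the adjacent triangle lies. Two faces fit together when $v=v'$, and their common edge is folded when $\tau=\tau'$. They are therefore glued by the first of the two matrices
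$$J=1_4\otimes\begin{pmatrix}e^{-t}&1\\1&e^{-t}\end{pmatrix},\qquad \tilde J=1_4\otimes\begin{pmatrix}1&e^{-t}\\e^{-t}&1\end{pmatrix}.$$
The second is positive definite, and $J=\tilde J^{1/2}U\tilde J^{1/2}$, where $U$ is the orthogonal matrix which reverses $\tau$.

Let $X$ be a set of patterns in a rectangle, of total weight $W(X)=\sum_Xe^{-E}$. Summing over foldings with given boundary states turns $X$ into a tensor. For even $n$, arrange $n\times n$ mirror copies of this tensor on a torus and contract them with $\tilde J$. Call the result $z_n(X)$, and put
$$[X]=\limsup_{n\to\infty} z_n(X)^{1/n^2}.$$

If two rectangles share a full side, let $XX'$ be the set of patterns whose restrictions lie in $X$ and $X'$. Then
$$[XX']\le[X]\,[X'].\tag{4.1}$$
To see this, suppose the common side is vertical. Let $V_X$ be the transfer matrix of one periodic column of $n$ copies, with a factor $\tilde J^{1/2}$ on each free edge. Then
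$$z_n(X)=\mathrm{Tr}\,(V_XV_X^{\mathsf T})^{n/2}=\|V_X\|_n^n,$$
where $\|\cdot\|_n$ is the Schatten norm. Moreover $V_{XX'}=V_X(U\otimes\cdots\otimes U)V_{X'}$. This norm is submultiplicative and orthogonally invariant, which gives (4.1). For a horizontal side use rows.

For a square of side $s$ we also have
$$8^{-4s}W(X)\le[X]\le8W(X),\qquad[\text{all patterns}]\le e^{\varphi s^2+2ts}.\tag{4.2}$$
The first inequality follows by giving every copy the boundary state of largest weight. The second uses that the entries of $\tilde J$ are at most 1. The third uses the entrywise bound $\tilde J\le e^tJ$, which yields $z_n\le8e^{2tsn^2}Z_{ns}$.

Let $\Lambda=[0,N]^2$, with $N$ a power of 2. *Dyadic* squares are those obtained from $\Lambda$ by repeated quartering. A square $Q$ is *clean* if $3Q$ contains no node. Subsquares of clean squares are clean. On a square of side $s$, we have $r>s$ if it is clean and $r\le2s$ if it is not.

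**Lemma 2.** *Fix an equilibrium state $\mu$ and $R\ge4$. With probability tending to 1 as $N\to\infty$, every partition of $\Lambda$ into dyadic squares of side at least $R$ satisfies*
$$E(\text{union of its closed clean squares})\le16\,tS+C_tN^2/R^2,\tag{4.3}$$
*where $S$ is the sum of the sides of its unclean squares.*

*Proof.* A node-free pattern in a square of side $s$ is a set of chords. Summing over such patterns gives
$$\sum e^{-E/2}\le\exp\Big(2se^{-ts/2}+4\sum_{j\ge1}e^{-tj/2}\Big)\le C_t.$$

Consider a partition in which some node-free squares are marked. Let $E'$ be the energy in their interiors, and $S'$ the total side of the unmarked squares. Let $X$ be the event that $E'/2-2tS'>\Delta$ for some marked partition.

There are at most $C^{N^2/R^2}$ ways to choose the partition and the marks. For each, fix the patterns in the marked squares, apply (4.1) along the successive cuts, use (4.2), and sum over the fixed patterns. Since $\varphi\ge0$, we obtain
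$$W(X)\le8^{4N}\exp\big(\varphi N^2+C_tN^2/R^2-\Delta\big).$$
Take $\Delta=(C_t+1)N^2/R^2$.

The entropy minus the mean energy of $\mu$ in $\Lambda$ is $\varphi N^2+o(N^2)$. By the Gibbs inequality it is at most
$$\log2+\mu(X)\log W(X)+(1-\mu(X))\log Z_N.$$
Hence $\mu(X)\to0$.

Finally, apply this to the four translates of $\Lambda$ and of the given partition by $(\pm1,\pm1)$, marking the translates of the clean squares. Every point of a closed clean square is interior to one of its four translates. Adding the four inequalities $E'\le4tS+2\Delta$ gives (4.3). ∎

## 5. Sparse Blocks and Their Energy

This section and the next concern a fixed pattern with a node in $\Lambda$. Let $M\ge256$ be a power of 2, to be chosen in Sect. 7. The constants $C$ do not depend on $M$. We set and assume
$$\varepsilon=M^{-8},\qquad\eta=\varepsilon^3,\qquad T\ge3M^{25}\,t.\tag{5.1}$$

Cut a dyadic square of side $s$ into an array of small squares of side $\varepsilon s$. A row or column of the array is *spoiled* if it contains an unclean small square. The square is *sparse* if at most $M^4/2$ rows and at most $M^4/2$ columns are spoiled.

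The *body* of a sparse square is the closed union of its unspoiled rows and columns. The remaining small squares are its *holes*, and their total side is at most $s/4$. The body is connected, with area at least $s^2/2$ and perimeter at most $5s$.

We decompose $\Lambda$ recursively. A sparse square is declared a *block*, and we continue in each of its holes. Any other square is quartered, and we continue in each quarter. A clean square is sparse and has no holes. So the bodies cover $\Lambda$ minus the nodes, have disjoint interiors, and are locally finite away from the nodes.

A block is *primary* if it is not itself a hole of another block. A square which is not sparse, or which has a hole, contains an unclean small square. It follows that $r\le3s$ on a primary block of side $s$, and that
$$\varepsilon s<r\le2s/\varepsilon\quad\text{on the body of any block of side }s.\tag{5.2}$$

**Lemma 3.** *Let $P$ be a primary block of side $s$ with $9P\subset\Lambda$. There is a set $Y(P)\subset9P$ such that*
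$$E(Y(P))\ge Mts,\qquad\eta s/3\le r\le7s\ \text{ on }Y(P).$$
*It is the body of $P$, an oblique segment, or a possibly degenerate rectangle with sides parallel to the axes.*

*Proof.* The upper bound on $r$ holds throughout $9P$. Suppose that no such set exists, and let $B=7P$. We show that the dyadic parent of $P$ is sparse, which is impossible because $P$ is primary.

*Step 1. Every oblique crease meeting $B$ has horizontal extent less than $\eta s$.*

Otherwise take a piece of extent $\eta s$ which meets $B$. Its middle third has energy $T\eta s/3\ge Mts$, and $r\ge\eta s/3$ on it by Lemma 1.

*Step 2. Let $I\subset B$ be a closed horizontal segment of length $w\ge\varepsilon s$ inside a facet. Shorten it by $\varepsilon s/4$ at each end. The vertical strip of $B$ through the shortened segment contains no node, and meets fewer than $4Ms/w$ creases, all horizontal.*

The upper boundary of the facet over $I$, if it exists, is a concave graph with slopes $1,0,-1$. Let $I'$ be $I$ shortened by $\eta s$ at each end. An oblique side over a point of $I'$ extends to an end of $I$, so by Step 1 it does not meet $B$. Thus the graph over $I'$ either lies above $B$ or is interior to a horizontal crease. In the latter case we cross the crease and repeat, losing another $\eta s$ at each end. We proceed downward in the same way.

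Put $n=\lceil4Ms/w\rceil\le5M/\varepsilon$. Up to the $n$-th crossing, the loss at each end is at most $(n+1)\eta s\le\varepsilon s/4$. Suppose $n$ crossings occur in $B$. The rectangle which spans them over the middle quarter of $I$ has energy at least $ntw/4\ge Mts$. Lemma 1, applied to the horizontal sections of the strip, gives $r\ge w/16\ge\eta s/3$ on it. This is excluded, so Step 2 holds. It also holds with the axes exchanged.

*Step 3. The parent is sparse.*

The body of $P$ has energy less than $Mts$, and its unspoiled rows have total height at least $s/2$. Hence some generic horizontal line crosses fewer than $2M$ folds in $P$. It contains a segment of length $s/(4M)$ inside a facet.

By Step 2, some vertical line crosses fewer than $16M^2$ folds in $B$. It contains a segment of length $s/(4M^2)$ inside a facet. By Step 2 again, some horizontal line crosses fewer than $16M^3$ folds in $B$.

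The folds cut each of these last two lines into at most $16M^3$ pieces in $B$. Apply Step 2 inside each piece longer than $2\varepsilon s$. It shows that the abscissa of every node in $B$ is within $\varepsilon s$ of one of at most $17M^3$ values, and likewise for the ordinate.

Each value accounts for at most five spoiled columns or rows of the parent. Since $85M^3\le M^4/2$, the parent is sparse. ∎

## 6. Growing Clusters of Blocks

We now estimate the cost of the cuts which isolate a cluster of blocks.

Choose a nonempty family of blocks of side $\ell$, called *seeds*. Two blocks are adjacent if their bodies meet. By (5.2), their sides then differ by a factor at most $A=2/\varepsilon^2$.

Let $\Omega_i$ be the union of the bodies within $i$ steps of a seed. Let $\partial\Omega_i$ be its boundary relative to $\Lambda$, of length $L_i$, and put $\delta_i(x)=\mathrm{dist}(x,\Omega_i)$. Fix $m$, write $\delta=\delta_m$, and let $G$ be the total side of the blocks making up $\Omega_m$.

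A point of $\partial\Omega_i$ lies in the body of a block not yet reached. So it also lies in the body of a block reached exactly at step $i$. The perimeter bound then gives the first inequality below. Following a chain of blocks back by $n$ steps gives the second:
$$\sum_{i=0}^mL_i\le5G,\qquad\mathrm{dist}(y,\Omega_{i-n})\le A^nr(y)\quad(y\in\partial\Omega_i,\ 1\le n\le i).\tag{6.1}$$

We use two elementary observations.

(a) Let $z$ be a point of $\Omega_i$ nearest to $x\in\Lambda$, and let $0<u\le\delta_i(x)/2$. If the component of $z$ reaches distance $u$ from $z$, then $\partial\Omega_i$ has length at least $u$ within distance $u$ of $z$. Indeed, each sup-norm circle about $z$ of radius less than $u$ has a connected intersection with $\Lambda$. It meets $\Omega_i$, and it meets the complement on the segment from $z$ to $x$.

(b) For fixed $y$, the integral of $\delta(x)^{-2}$ over $\{x:|x-y|\le3\delta(x),\ a\le\delta(x)\le a'\}$ is at most $C\log(2a'/a)$. Indeed, each dyadic range of $\delta$ contributes at most $C$.

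**Lemma 4.** *Let $D\ge\ell$ and $i\le m$, and suppose all components of $\Omega_i$ have diameter at least $D$. Let $H=\{x\in\Lambda:r(x)\le8\delta(x),\ 0<\delta(x)\le8D\}$. Then*
$$\int_H\frac{dx}{\delta(x)}\le CG\log M+CL_i\log(16D/\ell).$$

*Proof.* We split $H$ into three parts.

*Part 1: $\delta_0<2\delta$ and $\delta\le\ell$.* By (5.2), $\varepsilon\ell-\delta_0<r\le8\delta_0$. So $\varepsilon\ell/9<\delta_0<2\ell$. For $a$ in this range, the points outside the body of a seed and within distance $a$ of it have area at most $Ca\ell$. As $1/\delta<2/\delta_0$, this part contributes at most $C\ell\log M$ per seed.

*Part 2: $\delta_0<2\delta$ and $\delta>\ell$.* By (a), $\partial\Omega_i$ has length at least $\delta/16$ within distance $3\delta$ of $x$. Thus $1/\delta$ is at most $16/\delta^2$ times this length. Exchanging the integrals and using (b) bounds this part by $CL_i\log(16D/\ell)$.

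*Part 3: $\delta_0\ge2\delta$.* Put $m_0=m$. While $m_j>0$, let $m_{j+1}$ be the largest index $i'<m_j$ with $L_{i'}\le L_{m_j}/2$, or $0$ if there is none. Put $n_j=m_j-m_{j+1}$. The construction and (6.1) give
$$\sum_jn_jL_{m_j}\le10G,\qquad L_{m_j}\le2^{-j}L_m\quad(m_j>0).\tag{6.2}$$

For $x$ in this part, the numbers
$$d_j=\min(\delta_{m_{j+1}},2\delta)-\min(\delta_{m_j},2\delta)$$
are non-negative and sum to $\delta$. Call $j$ *relevant* if $d_j\ge2^{-j-2}\delta$. The other indices contribute at most $\delta/2$, so
$$\frac1\delta\le2\sum_{j\text{ relevant}}\frac{d_j}{\delta^2}.$$

Let $j$ be relevant, and let $z$ be a point of $\Omega_{m_j}$ nearest to $x$. It is at distance at least $d_j$ from $\Omega_{m_{j+1}}$, and is connected to that set inside $\Omega_{m_j}$. By (a), the points $y\in\partial\Omega_{m_j}$ within $d_j/2$ of $z$ have total length at least $d_j/2$.

Each such $y$ satisfies $|x-y|\le3\delta$, hence $r(y)\le11\delta$. It is also at distance at least $d_j/2$ from $\Omega_{m_{j+1}}$. With (6.1), this gives
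$$r(y)/11\le\delta(x)\le2^{j+3}A^{n_j}r(y).$$
Exchange the integrals over $x$ and $y$ and use (b). This part is then at most $C\sum_jL_{m_j}(j+n_j\log M)$, which is at most $CG\log M$ by (6.2). ∎

## 7. The Density Gap

**Theorem 2.** *There is an absolute constant $\kappa$ with the following property. Let $K_1,K_2\ge K_0>0$, and suppose that $K_1/K_2\ge\kappa$ or $K_2/K_1\ge\kappa$. Then every ergodic equilibrium state either has no folds or has a density of nodes at least $v(K_0)>0$.*

*Proof.* Use the grid with the smaller rigidity, and take $\kappa=3M^{25}$, so that (5.1) holds.

Let $\ell=2^k$ and $R=\ell^{3/4}$. Let $p_kN^2/\ell^2$ be the number of blocks of side $\ell$. We claim that if $k\ge k_0(K_0)$ and $N$ is large in terms of $k$, then the event of Lemma 2 implies
$$p_k\le k^{-3/2}.\tag{7.1}$$

*Choice of seeds.* Let $D_*$ be the power of 2 in $[k^2\ell,2k^2\ell)$, and put
$$q=\lceil2\log_2k\rceil+2,\qquad b=\Big\lfloor\frac{k}{8q\log_2A}\Big\rfloor.$$
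First grow from all blocks of side $\ell$. For each seed, record the diameter of its component at the steps $0,b,\dots,qb$, rounded down to a power of 2 and capped at $D_*$. These values are non-decreasing, and at most $q$ values are possible. So two consecutive ones agree.

There are therefore $m\le qb$ and $D$ such that a fraction at least $q^{-2}$ of the seeds record $D$ at both steps $m-b$ and $m$. Keep exactly these seeds, say $p'N^2/\ell^2$ of them, and grow again.

Seeds in one component at step $m-b$ are kept or discarded together. Hence, in the new growth, all components of $\Omega_i$ have diameter at least $D$ for $m-b\le i\le m$. If $D<D_*$, these diameters are also less than $2D$. All blocks reached have side at least $\ell A^{-m}\ge\ell^{7/8}$.

*Lower bound on the energy.* Every block descends from a unique primary block through a possibly empty succession of holes. Let $\mathcal P$ be the set of primary blocks so obtained from the blocks of $\Omega_m$, and let $G'$ be its total side. The holes of a block have at most a quarter of its side in total, so $G\le\frac43G'$.

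Let $Y$ be the union of $\Omega_m$ and of the sets $Y(P)$, for $P\in\mathcal P$ with $9P\subset\Lambda$. The other members of $\mathcal P$ have total side at most $CN\log N$. By the bounds on $r$ in Lemma 3, a point lies in at most $C\log M$ of the sets $Y(P)$. Therefore
$$E(Y)\ge\frac{Mt}{C\log M}\,(G'-CN\log N).\tag{7.2}$$

*Upper bound on the cuts.* Starting from $\Lambda$, quarter a square whenever it is unclean and its interior meets $Y$. Since $r\ge\eta\ell^{7/8}/3$ on $Y$, for large $k$ this produces a partition into squares of side at least $R$. Its closed clean squares cover $Y$.

Let $Q$ be an unclean square of this partition, of side $u$. Its interior misses $Y$, while that of its parent meets $Y$. There are two cases.

(i) The interior of the parent meets some $Y(P)$, where $P$ has side $s>u$.

If $Y(P)$ is the body, then $Q$ is a union of holes of $P$. Such squares have total side at most $s/4$. Otherwise the parent meets the boundary of a rectangle or a segment. Then $u\ge\eta s/12$, and there are at most $Cs/u$ such squares for each $u$. In all, case (i) contributes at most $CG'\log M$ to $S$.

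(ii) In the remaining case, $u/4\le\delta\le7u$ and $r\le2u$ on $\frac12Q$.

If $u<D$, then $\frac12Q\subset H$ and $u\le C\int_{\frac12Q}dx/\delta$. Apply Lemma 4 with an index $i\in(m-b,m]$ for which $L_i\le5G/b$. Since $b\ge\log(16D_*/\ell)$ for large $k$, these squares contribute at most $CG\log M$.

Let $S_*$ be the total side of the squares of case (ii) with $u\ge D$. We have shown that
$$S\le CG'\log M+S_*.\tag{7.3}$$

*Comparison.* Insert (7.2) and (7.3) in (4.3). Since $M/\log^2M\to\infty$, we can fix $M$ as an absolute constant so large that, for large $N$,
$$G\le S_*+C_tN^2/R^2.\tag{7.4}$$

If $D=D_*$, then $S_*\le N^2/D_*$. As $G\ge p'N^2/\ell$, we obtain $p'\le k^{-2}+C_t\ell^{-1/2}$.

If $D<D_*$, let $\nu$ be the number of components of $\Omega_m$. At most $\min(C\nu,N^2/u^2)$ squares of side $u$ contribute to $S_*$. Summing over dyadic $u$ gives $S_*\le CN\sqrt\nu$.

On the other hand, for $m-b<i\le m$ the set $\Omega_i$ has at least $\nu$ components, each with boundary length at least $D$. So $5G\ge b\nu D$ by (6.1). With $y=\nu D^2/N^2$, inequality (7.4) becomes
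$$by\le C\sqrt y+C_tk^2\ell^{-1/2}.$$
For large $k$ this forces $y\le C/b^2$. Comparing the areas of the seeds' bodies and of the components gives $p'\le8y$.

In both cases $p_k\le q^2p'=O(k^{-2}\log^4k)$. This proves (7.1).

*Summation over scales.* By (5.2), a point with $u<r\le u'$ lies in the body of a block with side between $\varepsilon u/2$ and $u'/\varepsilon$. (If $\Lambda$ contains no node, such points have area $O(N)$ and can be ignored.) Apply (7.1) to these finitely many scales. Let $N\to\infty$, and then $u'\to\infty$. The expected fraction of area on which $u<r<\infty$ is then at most
$$\sum_{2^k>\varepsilon u/2}k^{-3/2}\le\tfrac12,$$
for a sufficiently large $u=u(K_0)$.

If an ergodic state has nodes, then $r<\infty$ almost surely. The squares of side $2u$ centered at the nodes then cover at least half of the plane, so the density of nodes is at least $1/(8u^2)$.

If it has no nodes, all its folds are straight lines and its entropy vanishes. Since $\varphi\ge0$, its energy vanishes too, so it has no folds. ∎

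## 8. The Phase Diagram

Let $\Gamma_0$ be the part of $\Gamma$ on which $1/\kappa<K_1/K_2<\kappa$. By Theorem 1 it is a bounded arc, and $\Gamma\setminus\Gamma_0$ consists of the two infinite branches.

**Theorem 3.** *At every point $K=(K_1,K_2)$ of $\Gamma\setminus\Gamma_0$ the transition is first order. There is $c=c(K)>0$ such that*
$$g(\beta K)\ge c\,(1-\beta)\quad(\tfrac12\le\beta\le1),\qquad g(\beta K)=0\quad(\beta\ge1).$$
*At $K$, the perfectly flat state coexists with an equilibrium state having positive densities of both short and long folds. Neither $\partial f/\partial K_1$ nor $\partial f/\partial K_2$ exists at $K$.*

*Proof.* By Theorem 1, $g(\beta K)$ vanishes for $\beta\ge1$ and is positive for $\frac12\le\beta<1$. In the latter range the flat state is not an equilibrium state. By Theorem 2, every equilibrium state then has a density of nodes bounded below uniformly in $\beta$. The same holds for its energy per triangle, which equals $-\beta\,dg(\beta K)/d\beta$ for almost every $\beta$. Integration gives the linear bound.

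A limit of these states as $\beta\uparrow1$ is an equilibrium state at $K$ with a positive density of nodes. If it had only one type of folded edge, all its folds would be straight lines. It would then have zero entropy and positive energy, which is impossible. So both densities are positive, whereas both vanish in the flat state. The two states give tangent planes to $f$ with different slopes in each coupling. ∎

Thus the first order flattening conjectured in [5], and found variationally in [6], does occur. Its location differs from that proposed in [5]. On the axes, (3.1) gives
$$g(K_1,0)\ge\tfrac1{16}\log(1+e^{-16K_1}),\qquad g(0,K_2)\ge\tfrac18\log(1+e^{-8K_2}).$$
The free energy is even and convex in a field $h$ coupled to the orientation of the triangles, and the flat state gains $|h|$ per triangle. So a field of at least $g>0$ is needed to flatten either one-rigidity model, however large the rigidity. The two thresholds $.27$ and $.54$ of [5] both correspond to the small weight $e^{-4T}\simeq.013$, which may explain why the critical field appeared to vanish there.

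We expect the transition to be first order on $\Gamma_0$ as well, but have not proved it. Lemma 3 requires one type of fold to be much more expensive than the other, and our value of $\kappa$ is very large. The continuous transitions at negative rigidity discussed in [5,6] are not addressed here.
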